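\documentclass[preprint,eqsecnum,nofootinbib,aps]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Gravitational Wave Spectra Allowed by Stable Trans-Planckian Physics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Physics above a cutoff $M$ can squeeze the tensor modes of inflation, so that
the power in any one mode is as small as desired. We show that this cannot be
done to a band of modes. For every nonnegative quadratic Hamiltonian above the
cutoff, with any number of fields and any initial state common to the modes,
the power spectrum obeys a lower bound fixed by the background and the physics
below the cutoff. The bound uses no adiabatic approximation and holds on
general slow-roll backgrounds. In de Sitter and power-law inflation it is the
only restriction: every continuous spectrum obeying it on a band is a uniform
limit of spectra of such theories. As a consequence, if the dispersion relation
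is linear below the cutoff, the largest fractional suppression that can be kept
up over a band in power-law inflation is exponentially small in
$\epsilon(M/H)\ln(k_2/k_1)$.
\end{abstract}

\maketitle

\section{Introduction}

Inflation turns the zero-point fluctuations of the metric into a background of
gravitational waves \cite{starobinsky79}, and leaves each mode in a squeezed
state \cite{grishchuk90}. In the Bunch-Davies vacuum of de Sitter space, one
canonically normalized polarization has the power spectrum
\begin{eqnarray}
P_{gw}=\left(\frac{H}{2\pi}\right)^2 .
\end{eqnarray}
This formula converts an upper limit on tensor modes into an upper limit on
$H$. However, the observed modes may once have had physical momenta above the
scale $M$ at which known physics ends \cite{martin01}. One would like to know
which spectra that earlier stage could have produced.

The question has mostly been studied model by model. Adiabatic dispersion
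leaves the spectrum nearly unchanged \cite{niemeyer01}, local operators correct
it at order $H^2/M^2$ \cite{kaloper02}, and a vacuum imposed at the cutoff gives
oscillations of order $H/M$ \cite{danielsson02,easther02}. Koh, Kim and Song
\cite{koh04} matched a WKB mode for a $\tanh$ dispersion relation to the
standard mode. For squeezed number states they obtained
\begin{eqnarray}
P_{gw}\simeq\left(\frac{H}{2\pi}\right)^2(1+2n)
\left[1+\frac{H^2}{M^2}\cos\frac{2M}{H}\right], \label{kks}
\end{eqnarray}
and they also treated squeezed coherent and squeezed thermal states. Later work
found the leading corrections for smooth dispersion \cite{macher08} and for
dissipation \cite{adamek08}. Polynomial dispersion relations have been solved
beyond the WKB approximation \cite{ashoorioon11,zhu14}, and they can change the
spectrum by large factors \cite{ashoorioon17}. Excited states have also been
proposed as a way of lowering the tensor-to-scalar ratio
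\cite{ashoorioon14,brahma18}.

The general restrictions known to us come from the energy density of the
excitations \cite{porrati04,greene04,brandenberger04,giovannini26}. For example,
Ref.~\cite{aravind14} finds $|\beta|\lesssim0.02$ for a Bogoliubov coefficient
that is nearly constant over three decades. These restrictions limit the
backreaction of a state, and do not say which states a high-energy dynamics can
prepare. Exact bounds on graviton production have recently been derived from
trace identities \cite{ageeva26}, but there the expansion history is varied
within Einstein gravity.

In this paper we treat all stable linear theories above the cutoff at once. We
prove a lower bound, Eq.~(\ref{main}), on weighted averages of the spectrum,
valid for arbitrary dispersion, mixing with other fields, and nonclassical
initial states. When $\epsilon=-\dot H/H^2$ is constant we also prove the
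converse. The approximate spectrum (\ref{kks}) of one model is thereby replaced
by an exact description of the set of all attainable spectra. The bound is
similar in spirit to the quantum energy inequalities \cite{ford78,fewster98},
with an average over wave number in place of an average over time. For one
field in a pure Gaussian state at constant $\epsilon$, it amounts to Bessel's
inequality in de Branges' spectral theory \cite{debranges68}. Our proof uses the
canonical commutator instead, and needs none of these restrictions.

Section II defines the class of theories and solves the evolution below the
cutoff. Section III derives the bound and its converse and applies them to
suppressed spectra and to nonclassical states. Section IV discusses the scope
of the results. The mathematical theorems needed for the converse are stated in
the Appendix.

\section{Quantization of Tensor Modes with General Trans-Planckian Physics}
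\label{setup}

We take the metric $ds^2=-dt^2+a^2(\delta_{ij}+h_{ij})dx^idx^j$, and let $h$ be
one real Fourier component of one polarization, canonically normalized. While
the physical momentum $p=k/a$ is below $M$, its action is
\begin{eqnarray}
\frac12\int dt\,a^3\left[\dot h^2-c(p)^2p^2h^2\right].
\end{eqnarray}
The phase velocity $c(p)$ is any continuous positive function on $[0,M]$ with
$c(0)=1$. This includes general relativity, $c=1$, and the dispersion relation
of Ref.~\cite{koh04}. In the canonical variables
\begin{eqnarray}
q=\frac{k^{3/2}}{M}\,h,\qquad \varpi=\frac{M}{k^{3/2}}\,a^3\dot h,
\label{rescale}
\end{eqnarray}
the Hamiltonian depends on $k$ and $t$ only through $p$:
\begin{eqnarray}
\mathcal H=\frac12\left[\frac{p^3}{M^2}\varpi^2+\frac{c^2M^2}{p}q^2\right].
\label{low}
\end{eqnarray}
Since the evolution is linear, the late-time amplitude is
\begin{eqnarray}
q_{\rm out}=\left.(Aq+B\varpi)\right|_{p=M}, \label{out}
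\end{eqnarray}
with real coefficients $A$ and $B$ that do not involve the physics above $M$.
The power spectrum is
\begin{eqnarray}
P_{gw}=\frac{k^3}{2\pi^2}\langle h^2\rangle
=\left(\frac{M}{2\pi}\right)^2\Delta,\qquad
\Delta\equiv2\langle q_{\rm out}^2\rangle .
\end{eqnarray}

Above the cutoff the mode may couple to any finite number of other oscillators.
We collect the variables in
$X=(q_1,\dots,q_{\mathcal N},\varpi_1,\dots,\varpi_{\mathcal N})^T$, where
$q_1=q$ and $\varpi_1=\varpi$, so that
\begin{eqnarray}
[X_i,X_j]=i\Omega_{ij},\qquad
\Omega=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\end{eqnarray}
We call a theory with its initial state \emph{admissible} if, for some
$\Lambda\ge M$, it has the following two properties.

(a) For $M<p<\Lambda$ the Hamiltonian is
\begin{eqnarray}
\mathcal H=\frac12X^T\left[G(p)+H\,C(p)\right]X,\qquad G(p)\ge0, \label{high}
\end{eqnarray}
where $G$ and $C$ are real, symmetric and piecewise continuous.

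(b) At $p=\Lambda$ the second moments
$V_{ij}=\frac12\langle\{X_i,X_j\}\rangle$ are finite and are the same for all
modes considered.

A quadratic Lagrangian with constant coefficients in the preferred frame
depends on time only through $p$ and the volume factor $a^3=k^3/p^3$, and a
rescaling like (\ref{rescale}) removes the $k^3$. This motivates the form
(\ref{high}). The condition $G\ge0$ says that the energy in flat space is
bounded below. The matrix $C$, of either sign, accommodates the terms generated
by $p$-dependent changes of canonical variables. Property (a) thus covers every
dispersion relation with $\omega_{phys}^2\ge0$, as well as stable mixing with
heavy fields or with a bath of oscillators.

Property (b) says that every mode starts in the same way. The state need not be
pure or Gaussian, and $\Lambda=M$ describes a state imposed directly at the
cutoff. We denote by $\nu$ the largest number for which
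\begin{eqnarray}
2V+i\nu\Omega\ge0. \label{nu}
\end{eqnarray}
The uncertainty principle gives $\nu\ge1$. Our bound does not involve $\Lambda$
or $\mathcal N$, so it survives the limits $\Lambda\to\infty$ and
$\mathcal N\to\infty$ whenever the spectra converge uniformly on the band.

We label the modes by a variable $y$ in a compact interval $I$, and write
$w_y(s)$ for the value of $1/H$ when the mode $y$ has momentum $p=Me^s$. We
consider two kinds of background.

In the first, $\epsilon$ is constant, with $0\le\epsilon<1$. If $H_k$ is the
Hubble rate at $p=M$, we take for $y$ the variable
\begin{eqnarray}
x=\frac{M}{(1-\epsilon)H_k}\propto k^{\epsilon},\qquad
w_x(s)=\frac{1-\epsilon}{M}\,x\,e^{-\epsilon s}. \label{powerlaw}
\end{eqnarray}
For $\epsilon>0$ an interval of $x$ is a band of wave numbers. For $\epsilon=0$
it is a range of values of $M/H$, the argument of Eq.~(\ref{kks}).

The second is any smooth expansion with $\epsilon>0$. Here we take
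$y=\ln(k/M)$, so that $w_y(s)=w(y-s)$, where $w(N)=1/H$ and $N=\ln a$. Let
$[N_1,N_2]$ cover the times at which the modes of the band lie between
$\Lambda$ and $M$. We choose a constant $b$ such that on this interval
\begin{eqnarray}
v\equiv\frac{dw}{dN}=\frac{\epsilon}{H},\qquad
\left|\frac{dv}{dN}\right|\le b\,v,\qquad
\left|\frac{d^2v}{dN^2}\right|\le b^2v. \label{slowroll}
\end{eqnarray}
Such a $b$ always exists. Since $d\ln v/dN=\epsilon+d\ln\epsilon/dN$, it is of
first order in the slow-roll parameters. In this case $q_{\rm out}$ is the
amplitude at a fixed later time, such as the end of inflation, and $A$ and $B$
are continuously differentiable in $y$.

We now find $A$ and $B$ for constant $\epsilon$, where $q_{\rm out}$ is the limit
of $q$ as $p\to0$. With $\sigma=(p/M)^{1-\epsilon}$ and
$2\alpha+1=2/(1-\epsilon)$, Hamilton's equations for (\ref{low}) are
\begin{eqnarray}
\partial_\sigma q=-x\sigma^{2\alpha+1}\varpi,\qquad
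\partial_\sigma\varpi=xc^2\sigma^{-2\alpha-1}q .
\end{eqnarray}
Define $A(\sigma,x)$ and $B(\sigma,x)$ by
\begin{eqnarray}
\partial_\sigma A=-xc^2\sigma^{-2\alpha-1}B,\qquad
\partial_\sigma B=x\sigma^{2\alpha+1}A,\qquad (A,B)|_{\sigma=0}=(1,0).
\label{AB}
\end{eqnarray}
The iteration series for $A$ is dominated by $\cosh(|x|\sigma\max c)$, so $A$
and $B$ exist and are entire in $x$. The combination $Aq+B\varpi$ is conserved,
and
\begin{eqnarray}
\partial_\sigma\frac{q}{B}=\frac{Aq+B\varpi}{A}\,\partial_\sigma\frac1B .
\end{eqnarray}
L'H\^opital's rule shows that $q$ tends to the conserved combination as
$\sigma\to0$. The coefficients in Eq.~(\ref{out}) are therefore the values at
$\sigma=1$. For $c=1$ they are
\begin{eqnarray}
A=\Gamma(\alpha+1)\left(\frac2x\right)^{\alpha}J_\alpha(x),\qquad
B=\Gamma(\alpha+1)\left(\frac2x\right)^{\alpha}J_{\alpha+1}(x), \label{bessel}
\end{eqnarray}
and the standard Bunch-Davies spectrum reads
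\begin{eqnarray}
\Delta_{BD}(x)=\frac{\Gamma(\alpha+1)^2}{\pi}\left(\frac2x\right)^{2\alpha+1}.
\end{eqnarray}
In de Sitter space $\alpha=1/2$ and $\Delta_{BD}=H^2/M^2$.

\section{Power Spectrum with Arbitrary Initial States} \label{spectrum}

The physics below the cutoff enters our results through the real symmetric
kernel
\begin{eqnarray}
K(y,y')=\frac{B(y)A(y')-A(y)B(y')}{\pi(y-y')}. \label{kernel}
\end{eqnarray}
We call a kernel positive if its quadratic form is nonnegative.

\subsection{lower bound on the spectrum}

For $0\le s\le s_\Lambda=\ln(\Lambda/M)$ we write
$q_{\rm out}=\ell_y(s)^TX(s)$ with a real vector $\ell_y$. Since $ds=-Hdt$, the
Heisenberg equation is $\partial_sX=-\Omega(w_yG+C)X$. Hence
\begin{eqnarray}
\partial_s\ell_y=-(w_yG+C)\Omega\ell_y,\qquad
\ell_y(0)=(A,0,\dots,0,B,0,\dots,0)^T,
\end{eqnarray}
and $\Delta(y)=2\ell_y(s_\Lambda)^TV\ell_y(s_\Lambda)$. In the derivative of the
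symplectic product of two such vectors the matrix $C$ cancels:
\begin{eqnarray}
\partial_s\left(\ell_{y'}^T\Omega\ell_y\right)
=(w_y-w_{y'})\,(\Omega\ell_{y'})^TG\,(\Omega\ell_y).
\end{eqnarray}
Integrating, we get
\begin{eqnarray}
K_\Lambda(y,y')&\equiv&
\frac{\ell_{y'}(s_\Lambda)^T\Omega\,\ell_y(s_\Lambda)}{\pi(y-y')}\nonumber\\
&=&K(y,y')+\frac1\pi\int_0^{s_\Lambda}ds\,
\frac{w_y(s)-w_{y'}(s)}{y-y'}\,(\Omega\ell_{y'})^TG\,(\Omega\ell_y).
\label{split}
\end{eqnarray}

We first bound the spectrum in terms of $K_\Lambda$. For $\mu\ge0$ and
$\delta>0$, let $t(u)=e^{-\mu|u|}/(i\pi u)$ for $|u|>\delta$, and $t(u)=0$
otherwise. When $\mu=0$, its Fourier transform at frequency $\xi$ has modulus
$|1-\frac2\pi{\rm Si}(\delta|\xi|)|$. This is at most one, because the sine
integral lies between $0$ and $\pi$. The factor $e^{-\mu|u|}$ convolves the
transform with a normalized Lorentzian and preserves this bound. Convolution
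with $t$ therefore has norm at most one on $L^2$, which is Hilbert's
inequality.

For real $g\in L^2(I)$ we apply this to the vector function
\begin{eqnarray}
e(y)=g(y)\,(2V+i\nu\Omega)^{1/2}\ell_y(s_\Lambda).
\end{eqnarray}
It satisfies $|e|^2=g^2\Delta$. The part of $e(y')^\dagger e(y)$ containing $V$
is symmetric in $y$ and $y'$, and drops out against the odd function $t(y-y')$.
Thus
\begin{eqnarray}
\int_Ig^2\Delta\,dy&\ge&\iint e(y')^\dagger e(y)\,t(y-y')\,dy\,dy'\nonumber\\
&=&\nu\iint_{|y-y'|>\delta}g(y)g(y')\,e^{-\mu|y-y'|}K_\Lambda(y,y')\,dy\,dy' .
\label{hilbert}
\end{eqnarray}
The kernel $K_\Lambda$ is bounded, so we may let $\delta\to0$.

Next we remove the unknown physics from $K_\Lambda$. The kernel
$(\Omega\ell_{y'})^TG(\Omega\ell_y)$ is positive because $G\ge0$, and a
pointwise product of positive kernels is positive. The last term of
Eq.~(\ref{split}) can therefore be dropped from Eq.~(\ref{hilbert}), provided
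that
\begin{eqnarray}
e^{-\mu|y-y'|}\,\frac{w_y(s)-w_{y'}(s)}{y-y'} \label{loewner}
\end{eqnarray}
is a positive kernel for each $s$. Without the exponential, this is L\"owner's
condition on divided differences \cite{loewner34}. For constant $\epsilon$ the
divided difference is a positive constant by Eq.~(\ref{powerlaw}), and we can
take $\mu=0$.

For a general background we adapt the idea behind P\'olya's criterion
\cite{polya49}. For $N\le N'$ put
\begin{eqnarray}
D(N,N')=\int_0^1v\big((1-u)N+uN'\big)\,du,\qquad Z=e^{-\mu(N'-N)}D .
\end{eqnarray}
The symmetric extension of $Z$ is the kernel (\ref{loewner}), shifted by $s$.
By Eq.~(\ref{slowroll}), each of $|\partial_1D|$, $|\partial_2D|$ and
$|\partial_1D-\partial_2D|$ is at most $bD$, while
$|\partial_1\partial_2D|\le b^2D/4$. With $\mu=5b/4$ it follows that
\begin{eqnarray}
\partial_1Z\ge0,\qquad-\partial_2Z\ge0,\qquad
-\partial_1\partial_2Z\ge\left(\mu^2-\mu b-\frac{b^2}4\right)Z\ge0 .
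\end{eqnarray}
Now use the identity
\begin{eqnarray}
Z(N,N')&=&Z(N_1,N_2)+\int_{N_1}^N\partial_1Z(u,N_2)\,du
-\int_{N'}^{N_2}\partial_2Z(N_1,u')\,du'\nonumber\\
&&-\int_{N_1}^Ndu\int_{N'}^{N_2}du'\,\partial_1\partial_2Z(u,u').
\end{eqnarray}
It expresses $Z$ as a superposition, with nonnegative weights, of the products
of indicator functions $1_{[u,u']}(N)\,1_{[u,u']}(N')$. Each product is a
positive kernel, and so $Z$ is positive. We have obtained our first result.

\emph{The spectrum of every admissible theory satisfies}
\begin{eqnarray}
\int_Ig(y)^2\Delta(y)\,dy\ \ge\
\nu\int_I\!\int_Ig(y)\,e^{-\mu|y-y'|}K(y,y')\,g(y')\,dy\,dy' \label{main}
\end{eqnarray}
\emph{for all real $g\in L^2(I)$. Here $y=x$ and $\mu=0$ for constant
$\epsilon$, while $y=\ln(k/M)$ and $\mu=5b/4$ for a background obeying
Eq.~(\ref{slowroll}).}

Since $\nu\ge1$ and the left side is nonnegative, the inequality also holds
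with $\nu$ replaced by one. Its right side then contains nothing from above the
cutoff. It also remains valid for mode-dependent moments $V(k)\ge V$, which
only increase $\Delta$.

\subsection{attainable spectra} \label{converse}

We now take $\epsilon$ constant and $I\subset(0,\infty)$. Let $\Delta_*$ be any
continuous function on $I$ such that
\begin{eqnarray}
\int_Ig^2\Delta_*\,dx\ge\int_I\!\int_Ig(x)K(x,x')g(x')\,dx\,dx'
\quad\mbox{for all real }g\in L^2(I). \label{criterion}
\end{eqnarray}
We shall construct an admissible theory whose spectrum is uniformly close to
$\Delta_*$. We first find a squeeze parameter, analytic in $x$, that gives no
more than the required power. We then produce it dynamically, and finally
supply the missing power from a second field.

Let $E=A-iB$ and $E^\#=A+iB$. As recalled in the Appendix, $K$ is the
reproducing kernel of a Hilbert space $\mathcal B(E)$ of entire functions. In
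particular $K$ is positive, so $\Delta_*\ge0$. Choose a smooth function
$\Delta_1>\Delta_*$, as close to $\Delta_*$ as desired. The inequality
(\ref{criterion}) extends to complex $g$. For $F\in\mathcal B(E)$, the
reproducing property and the Cauchy-Schwarz inequality then give
\begin{eqnarray}
\left|\int_IF\bar g\,dx\right|^2\le\|F\|^2\int_I\!\int_I\bar g(x)K(x,x')g(x')
\,dx\,dx'\le\|F\|^2\int_I|g|^2\Delta_*\,dx .
\end{eqnarray}
The choice $g=F/\Delta_1$ yields
\begin{eqnarray}
\int_I\frac{|F|^2}{\Delta_1}\,dx\le\kappa\|F\|^2,\qquad
\kappa=\max_I\frac{\Delta_*}{\Delta_1}<1. \label{dual}
\end{eqnarray}
Because $|F(x)|^2\le K(x,x)\|F\|^2$, we can extend $1/\Delta_1$ to a smooth
function $u\ge0$ of compact support for which
$\int u|F|^2dx\le\kappa'\|F\|^2$ with $\kappa'<1$.

Here we borrow a device of Ortega-Cerd\`a and Seip \cite{ortega02}, who apply
de Branges' theorems to an equivalent norm. The form $\|F\|^2-\int u|F|^2dx$
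defines such a norm. It satisfies the axioms in item (i) of the Appendix, since
the operations in those axioms preserve $|F|$ on the real line. It is therefore
the norm of some space $\mathcal B(E_1)$. The function $E_1$ has no real zeros,
because $K(x,x)>0$ and so the elements of the space have no common real zero.
We thus have
\begin{eqnarray}
\|F\|^2=\int_{-\infty}^{\infty}|F|^2\left(u+|E_1|^{-2}\right)dx .
\end{eqnarray}

By item (ii), there is a function $S$, analytic and bounded by one in the upper
half plane, such that the Poisson integral of $|E|^2(u+|E_1|^{-2})$ is the real
part of
\begin{eqnarray}
\Phi=\frac{E-SE^\#}{E+SE^\#}.
\end{eqnarray}
The density is smooth and strictly positive. Hence $\Phi$ extends continuously
to the real line, with positive real part there. The function
$S=(E/E^\#)(1-\Phi)/(1+\Phi)$ then also extends continuously, with $|S(x)|<1$.
Taking the real part of $\Phi$ on $I$, we find
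\begin{eqnarray}
\Delta_S\equiv\frac{|E+SE^\#|^2}{1-|S|^2}=\frac1{u+|E_1|^{-2}}<\Delta_1 .
\label{deltaS}
\end{eqnarray}

The squeezed vacua of one oscillator are labeled by the points $\zeta$ of the
unit disc, with $|\zeta|=\tanh r$, in such a way that
\begin{eqnarray}
2\langle(Aq+B\varpi)^2\rangle=\frac{|A-iB+\zeta(A+iB)|^2}{1-|\zeta|^2}.
\label{disc}
\end{eqnarray}
So $\Delta_S$ is the spectrum obtained if the mode $x$ reaches the cutoff with
$\zeta=S(x)$. Linear canonical transformations act on $\zeta$ as the
automorphisms of the disc, and every automorphism occurs.

Consider a layer, that is, an interval of $p$, in which
$\mathcal H=\frac12\omega(q^2+\varpi^2)$ with a constant $\omega>0$. By
Eq.~(\ref{powerlaw}), the accumulated phase $\int\omega\,dt$ equals $\tau x/2$,
where $\tau>0$ can be chosen freely. The layer acts as the rotation
\begin{eqnarray}
\mathcal R:\ \zeta\mapsto z\zeta,\qquad z=e^{i\tau x}.
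\end{eqnarray}
A canonical transform of this Hamiltonian is again positive. Hence
$U\mathcal RU^{-1}$ is produced by an admissible layer for every automorphism
$U$ that does not depend on $x$.

To build $S$ from such layers, take $0<\eta<1$ and put
\begin{eqnarray}
\phi(z)=\eta\,S\!\left(\frac{2i}{\tau}\,\frac{1-\eta z}{1+\eta z}\right).
\end{eqnarray}
This function is analytic for $|z|<1/\eta$ and bounded by $\eta$. At
$z=e^{i\tau x}$, the argument of $S$ tends to $(2/\tau)\tan(\tau x/2)$ as
$\eta\to1$. By taking first $\tau$ small and then $\eta$ near one, we make
$\phi(e^{i\tau x})$ uniformly close to $S(x)$ on $I$, with $0<\tau x<\pi$ there.

We expand $\phi$ by the Schur algorithm, as in the synthesis of layered media
\cite{bruckstein87}. By item (iv), $\phi$ is the uniform limit on the closed
disc of functions
\begin{eqnarray}
\phi^{[J]}=T_0\mathcal RT_1\mathcal R\cdots\mathcal RT_J(0)
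=(U_0\mathcal RU_0^{-1})\cdots(U_{J-1}\mathcal RU_{J-1}^{-1})\,U_J(0),
\end{eqnarray}
where the $T_j$ are fixed automorphisms and $U_j=T_0\cdots T_j$. The right side
is the result of passing the $x$-independent squeezed vacuum $U_J(0)$ through
$J$ admissible layers. We can therefore make the spectrum $\Delta^{[J]}$ of
this one-field theory so close to $\Delta_S$ that $\Delta^{[J]}<\Delta_1$ on
$I$.

It remains to add the power $\Delta_1-\Delta^{[J]}$. Let $\hat a$ be the
annihilation operator of the state $U_J(0)$. In terms of its value on entering
the $J$ layers, $q_{\rm out}=f\hat a+\bar f\hat a^\dagger$, where $f(x)$ is
continuous and $2|f|^2=\Delta^{[J]}>0$. Introduce a second oscillator in its
vacuum, with coordinate $\chi$ and $\langle\chi^2\rangle=1/2$. At still higher
momenta we add $J'$ layers with the nonnegative Hamiltonians
\begin{eqnarray}
\mathcal H=\omega_j\,(\hat a-\xi_j\chi)^\dagger(\hat a-\xi_j\chi),
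\end{eqnarray}
where the $\xi_j$ are complex constants and each layer has phase $\tau x$. The
coordinate $\chi$ is conserved, and a layer sends $\hat a$ to
$\bar z\hat a+(1-\bar z)\xi_j\chi$. Together the new layers give
\begin{eqnarray}
\hat a\to\bar z^{J'}\hat a+d(x)\chi,\qquad d=(1-\bar z)\,Q(\bar z),
\end{eqnarray}
where $Q$ is an arbitrary polynomial. The spectrum becomes
\begin{eqnarray}
\Delta=\Delta^{[J]}+4\left[{\rm Re}(fd)\right]^2 .
\end{eqnarray}
As $x$ runs over $I$, the point $\bar z$ runs once over a proper arc of the
circle that avoids $1$. Polynomials are dense in the continuous functions on
such an arc, by Mergelyan's theorem. We can thus bring $d$ uniformly close to
$(\Delta_1-\Delta^{[J]})^{1/2}/(2f)$, and $\Delta$ uniformly close to
$\Delta_1$. Together with Eq.~(\ref{main}), this proves our second result.

\emph{In de Sitter or power-law inflation, a continuous function $\Delta_*$ on a
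compact band is a uniform limit of spectra of admissible theories if and only
if it satisfies Eq.~(\ref{criterion}). Two fields, $C=0$, and a squeezed vacuum
as the initial state are enough.}

\subsection{deepest suppression over a band}

Let $\epsilon$ be constant and $c=1$, and consider the band
\begin{eqnarray}
I=[x_1,x_1+L],\qquad
L=x_1\left[\left(\frac{k_2}{k_1}\right)^{\epsilon}-1\right]
\simeq\epsilon\,\frac MH\,\ln\frac{k_2}{k_1}.
\end{eqnarray}
We define $\gamma$ as the infimum of $\max_I(\Delta/\Delta_{BD})$ over all
admissible theories. By Sec.~\ref{converse}, $\gamma\Delta_{BD}$ is the smallest
multiple of $\Delta_{BD}$ that satisfies Eq.~(\ref{criterion}). Hence $\gamma$
is exactly the largest eigenvalue on $L^2(I)$ of
\begin{eqnarray}
\frac{K(x,x')}{\sqrt{\Delta_{BD}(x)\Delta_{BD}(x')}}
=\frac{\sqrt{xx'}}{2}\,
\frac{J_{\alpha+1}(x)J_\alpha(x')-J_\alpha(x)J_{\alpha+1}(x')}{x-x'} .
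\label{besselkernel}
\end{eqnarray}
For $\alpha=1/2$ this kernel is
$\frac1\pi\left[\frac{\sin(x-x')}{x-x'}-\frac{\sin x\sin x'}{xx'}\right]$.

For any $\alpha$ and $x\ge1$, Hankel's expansions write
$\sqrt{\pi x/2}\,(J_\alpha,J_{\alpha+1})^T$ as a matrix acting on
$(\cos\varphi,\sin\varphi)^T$, where $\varphi=x-\pi\alpha/2-\pi/4$. The matrix
is bounded, its derivative is $O(x^{-2})$, and its determinant is one by the
Wronskian relation. The kernel (\ref{besselkernel}) therefore differs from
$\sin(x-x')/[\pi(x-x')]$ by $O(1/xx')$, and for $x_1\ge1$
\begin{eqnarray}
\gamma=\lambda(L)+O\!\left(\frac{L}{x_1^2}\right). \label{prolate}
\end{eqnarray}
Here $\lambda(L)$ is the largest eigenvalue of the sine kernel on an interval
of length $L$. It is the first prolate spheroidal eigenvalue with bandwidth
parameter $L/2$, for which \cite{slepian61,fuchs64}
\begin{eqnarray}
\lambda(2)\simeq0.573,\quad\lambda(4)\simeq0.881,\quad\lambda(8)\simeq0.996,
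\qquad1-\lambda(L)\sim\sqrt{8\pi L}\,e^{-L}.
\end{eqnarray}
For example, $\epsilon=0.002$, $M/H=10^3$ and $\ln(k_2/k_1)=4$ give $L\simeq8$.
No admissible theory then lowers the whole band by more than about $0.4\%$.

At large $L$ the error in Eq.~(\ref{prolate}) can exceed $1-\lambda(L)$, so we
also give an estimate that is uniform in $x_1$. Equation (\ref{dual}) and item
(iii) imply
\begin{eqnarray}
\gamma\ge\frac{\int_I|F|^2x^{2\alpha+1}dx}
{\int_{-\infty}^\infty|F|^2|x|^{2\alpha+1}dx} \label{ratio}
\end{eqnarray}
for every $F\neq0$ of exponential type at most one with finite denominator. Let
$x_c$ be the center of the band, $l=L/2\ge2$, and $m$ an integer greater than
$\alpha+1$. We use the Kaiser-Bessel function
\begin{eqnarray}
F(x_c+u)=\frac{J_m(\sqrt{u^2-l^2})}{(u^2-l^2)^{m/2}} .
\end{eqnarray}
Outside the band $|F|\le\min\{1,(u^2-l^2)^{-m/2}\}$, and $|x|/x_c\le1+|u|/l$
because $x_c>l$. This region contributes $O(l)\,x_c^{2\alpha+1}$ to the
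denominator. For $0\le u\le1$ the Bessel function has imaginary argument, and
$F$ is at least a constant times $e^{l}l^{-m-1/2}$. Consequently
\begin{eqnarray}
1-\gamma\le{\rm const}\times L^{2m+2}e^{-L},
\end{eqnarray}
with a constant that depends only on $\alpha$ and $m$. For $\epsilon<1/3$ we may
take $m=2$.

On a general background, and for any $c(p)$, write $A+iB=\rho e^{i\theta}$. The
kernel (\ref{kernel}) becomes
$\rho(y)\rho(y')\sin[\theta(y)-\theta(y')]/[\pi(y-y')]$. For any $T>0$ we have
\begin{eqnarray}
\left|e^{-\mu|y-y'|}\sin[\theta(y)-\theta(y')]-\sin T(y-y')\right|
\le\left(\mu+\max_I\left|\frac{d\theta}{dy}-T\right|\right)|y-y'| .
\end{eqnarray}
Let $W$ be the length of $I$, and let $g_0$ be the normalized leading
eigenfunction of $\sin T(y-y')/[\pi(y-y')]$ on $I$. Putting $g=g_0/\rho$ in
Eq.~(\ref{main}), we obtain
\begin{eqnarray}
\int_Ig_0^2\,\frac{\Delta}{\rho^2}\,dy\ge\nu\left[\lambda(TW)
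-\frac W\pi\left(\frac{5b}4+\max_I\left|\frac{d\theta}{dy}-T\right|\right)
\right]. \label{window}
\end{eqnarray}
For $c=1$, $\rho^2$ is the spectrum of the instantaneous vacuum at the cutoff,
which differs from the Bunch-Davies spectrum at relative order $H/M$
\cite{danielsson02}. The inequality (\ref{window}) is exact. To judge its size
one may use the WKB estimate $d\theta/dy\simeq\epsilon M/H$, according to which
the bracket is close to one for windows with $TW$ of order ten when
$\epsilon M/H$ is sufficiently large compared with $b$.

\subsection{squeezed number, coherent and thermal states}

For one field, Eq.~(\ref{nu}) gives $\nu=2\sqrt{\det V}$, which is unchanged by
squeezing. Before squeezing, a number state has $2V=(1+2n)\,1$, and a thermal
state has the same moments with $n$ replaced by the mean occupation $\bar n$. A
coherent state of amplitude $\alpha_c$ has a matrix $2V$ with eigenvalues $1$
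and $1+4|\alpha_c|^2$. For the three families of Ref.~\cite{koh04} we therefore
find
\begin{eqnarray}
\nu=\left\{\begin{array}{ll}
1+2n,&\mbox{squeezed number state},\\
(1+4|\alpha_c|^2)^{1/2},\quad&\mbox{squeezed coherent state},\\
1+2\bar n,&\mbox{squeezed thermal state}.
\end{array}\right.
\end{eqnarray}
The bounds (\ref{main}) and (\ref{window}) hold with these factors for every
squeeze parameter and every stable dispersion relation.

A single mode behaves quite differently. Take $c=1$ and impose a squeezed
thermal state at the cutoff, with squeeze phase $\vartheta$. By
Eq.~(\ref{disc}),
\begin{eqnarray}
\frac{\Delta}{\rho^2}=(1+2\bar n)\left[\cosh2r+\sinh2r\cos(2\theta+\vartheta)
\right]. \label{single}
\end{eqnarray}
The minimum is $(1+2\bar n)e^{-2r}$, the parameter $s_c$ used in
Ref.~\cite{koh04} to test for nonclassicality, and it can be arbitrarily small.
A state with a nonnegative Glauber-Sudarshan function at the cutoff has
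$2V\ge1$, and so $\Delta\ge\rho^2$ for every mode. Thus a dip below $\rho^2$
requires a nonclassical state at the cutoff, while Eq.~(\ref{main}) limits the
width of the dip however nonclassical the state is.

\section{Conclusion and Discussion}

We have shown that positivity of the energy and the uncertainty principle
impose the lower bound (\ref{main}) on the gravitational wave spectrum, for all
admissible trans-Planckian theories. In de Sitter and power-law inflation these
theories obey no further restriction on a finite band, up to uniform limits.
Once $\epsilon(M/H)\ln(k_2/k_1)$ is of order ten, they cannot appreciably hide
the tensor signal over the band.

Neither the positivity in (a) nor property (b) can be omitted. For $c=1$ and
constant $\epsilon$, Eq.~(\ref{bessel}) shows that $\theta(x)-x$ tends to a
constant at large $x$. A layer of negative energy with phase $-x$ cancels the
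growth of $\theta$ in Eq.~(\ref{single}), and so does a squeeze phase chosen
separately for each $k$. Either gives a suppression close to $e^{-2r}$ over
arbitrarily wide bands. The smooth corrections of order $H^2/M^2$ in
Refs.~\cite{kaloper02,macher08} are consistent with the bound, since they arise
near horizon crossing and belong to $A$ and $B$.

The bound complements those from backreaction. It does not involve the Planck
mass, but it places no limit on enhancement, and it is weak for $L\lesssim1$. In
particular it does not exclude the models with $M\lesssim20H$ of
Ref.~\cite{ashoorioon14}, or a reduction of the tensor-to-scalar ratio by
enhanced scalar power.

Our analysis is linear and takes the background as given. It does not cover
interactions, or couplings above the cutoff that depend on the inflaton or on
higher powers of $H$. The theories of Sec.~\ref{converse} establish sharpness
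and are not proposed as realistic models. When $\epsilon$ varies we have proved
only that Eq.~(\ref{main}) is necessary, and the exact set of attainable spectra
remains open.

\appendix

\section{De Branges Spaces and the Schur Algorithm}

We collect the results used in Sec.~\ref{spectrum}. For an entire function $F$
let $F^\#(z)=\overline{F(\bar z)}$. Suppose that $E$ is entire and that
$|E|>|E^\#|$ in the upper half plane. The de Branges space $\mathcal B(E)$
consists of the entire functions $F$ for which $F/E$ and $F^\#/E$ belong to the
Hardy space $H^2$ of that half plane, with
\begin{eqnarray}
\|F\|^2=\int_{-\infty}^\infty\left|\frac{F(x)}{E(x)}\right|^2dx .
\end{eqnarray}
If $E=A-iB$ with $A$ and $B$ real on the real line, the reproducing kernel at
real points is (\ref{kernel}) (Theorem 19 of Ref.~\cite{debranges68}).

For the functions of Sec.~\ref{setup}, Eq.~(\ref{AB}) gives
\begin{eqnarray}
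|E(z)|^2-|E^\#(z)|^2=4\,{\rm Im}(B\bar A)
=4\,{\rm Im}\,z\int_0^1\left(\sigma^{2\alpha+1}|A|^2
+c^2\sigma^{-2\alpha-1}|B|^2\right)d\sigma ,
\end{eqnarray}
so the condition on $E$ holds. At real $z=x$ the integral equals $\pi K(x,x)$.
Hence $K(x,x)>0$, and $E$ has no real zeros.

(i) Consider a nonzero Hilbert space of entire functions in which evaluation at
each nonreal point is continuous. Suppose that $F\mapsto F^\#$ preserves the
space and the norm, and that $F\mapsto F(z)(z-\bar z_0)/(z-z_0)$ does so
whenever $z_0$ is a nonreal zero of $F$. Then the space equals some
$\mathcal B(E_1)$ isometrically (Theorem 23 of Ref.~\cite{debranges68}; Theorem
C of Ref.~\cite{ortega02}).

(ii) Suppose that $E$ has no real zeros, and that a nonnegative measure
$\mathsf m$ satisfies $\int|F/E|^2d\mathsf m=\|F\|^2$ for all
$F\in\mathcal B(E)$. Then there is an analytic function $S$ on the upper half
plane, with $|S|\le1$, such that
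\begin{eqnarray}
\frac{{\rm Im}\,z}{\pi}\int\frac{d\mathsf m(x)}{|x-z|^2}
={\rm Re}\,\frac{E(z)-S(z)E^\#(z)}{E(z)+S(z)E^\#(z)}
\end{eqnarray}
(Ref.~\cite{debranges60}; Theorem F of Ref.~\cite{ortega02}).

(iii) For the functions (\ref{bessel}), $\mathcal B(E)$ consists of the entire
functions of exponential type at most one for which
$\int_{-\infty}^\infty|F(x)|^2dx/\Delta_{BD}(|x|)$ is finite, and this integral
equals $\|F\|^2$ \cite{debranges68,holt96}.

(iv) Let $\phi$ be analytic near the closed unit disc, with $|\phi|<1$ on it.
The Schur algorithm is
\begin{eqnarray}
\phi_0=\phi,\qquad\zeta_j=\phi_j(0),\qquad\phi_j=T_j(z\phi_{j+1}),\qquad
T_j(\zeta)=\frac{\zeta+\zeta_j}{1+\bar\zeta_j\zeta}.
\end{eqnarray}
By Geronimus' theorem, the $\zeta_j$ are the Verblunsky coefficients of the
weight ${\rm Re}[(1+z\phi)/(1-z\phi)]$ on the circle. By Baxter's theorem, these
coefficients are absolutely summable if the weight is strictly positive and has
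an absolutely convergent Fourier series (Chapters 3 and 5 of
Ref.~\cite{simon05}). Our weight is positive and real analytic, so
$\sum|\zeta_j|<\infty$.

The approximant $\phi^{[J]}$ is obtained by replacing $\phi_{J+1}$ with zero.
The maps $T_j$ preserve hyperbolic distance, and multiplication by $z$ does not
increase it when $|z|\le1$. The distance between $\phi^{[J]}(z)$ and
$\phi^{[J+1]}(z)$ is therefore at most that between $0$ and $\zeta_{J+1}$. So
the approximants converge uniformly on the closed disc. Their limit is $\phi$,
because $\phi^{[J]}-\phi=O(z^{J+1})$.

\end{document}
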